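# Linear progress with exponential decay, by Cauchy–Schwarz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a non-elementary random walk on a Gromov hyperbolic space makes linear progress with exponential decay. No moment condition is needed. We introduce an isometry-invariant norm on measures and show, by one application of Cauchy–Schwarz, that averaging over nine ping-pong isometries contracts it by the factor $3/4$. The proof uses no stationary measures, no pivotal times, and no analysis of sample paths.

## 1. Introduction

Let a countable group $G$ act by isometries on a metric space $(X,d)$ with base point $o$. Write
$$|x|=d(o,x),\qquad |g|=|go|,\qquad (x|y)=\tfrac12\big(|x|+|y|-d(x,y)\big).$$
The space is *$\delta$-hyperbolic* if, for every choice of base point and all $x,y,z\in X$,
$$(x|z)\ge \min\{(x|y),(y|z)\}-\delta. \tag{1}$$
An isometry $g$ is *loxodromic* if $n\mapsto g^no$ is a quasi-isometric embedding of $\mathbb Z$. Two loxodromics are *independent* if they have no common fixed point in the Gromov boundary $\partial X$.

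Let $\mu$ be a probability measure on $G$, with convolution powers $\mu^n$. Let $w_n=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$.

**Theorem 1.** *Let $X$ be $\delta$-hyperbolic. Suppose that the semigroup generated by $\operatorname{supp}\mu$ contains two independent loxodromics. Then there is $C>0$ such that*
$$\mathbb P\big(|w_n|\le n/C\big)\le Ce^{-n/C}\qquad\text{for all } n. \tag{2}$$

This is the main theorem of Sunderland [Su], without his assumptions that $\mu$ has an exponential tail and that $X$ is separable and geodesic. In this generality the result is due to Gouëzel [Go, Theorem 1.1].

The October 2017 version of [Su] words the hypothesis using the *subgroup* generated by $\operatorname{supp}\mu$, whereas later papers [BMSS, Go, FT] use the semigroup. The distinction matters, and we settle the literal reading too.

**Theorem 2.** *Let $X$ be $\delta$-hyperbolic. Suppose that the subgroup generated by $\operatorname{supp}\mu$ contains two independent loxodromics. Then (2) holds for some $C$ if and only if the semigroup generated by $\operatorname{supp}\mu$ has an unbounded orbit in $X$.*

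The bounded case does occur (Example 7). So the subgroup wording needs this extra condition, and we prove Sunderland's conclusion in every case in which it is true.

### Previous proofs

Maher and Tiozzo [MT] proved (2) for measures of bounded support. Mathieu and Sisto [MS] proved it for acylindrical actions and measures with exponential tail. I know of three proofs that cover Sunderland's theorem.

- Sunderland [Su] starts from the boundary convergence, positive drift and shadow decay theorems of [MT]. He strengthens the shadow estimate and then bounds exponential moments of horofunctions.
- Boulanger, Mathieu, Sert and Sisto [BMSS] replace boundary theory by Schottky sets. Their proof still needs an exponential moment.
- Gouëzel [Go] gives an elementary proof with no moment condition. Starting from a Schottky set, he defines pivotal times inductively using chains and shadows. He then conditions on classes of pivoted trajectories, compares the number of pivotal times with a sum of independent variables, and applies a large deviation bound to that sum.

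Gouëzel's method is now the standard one; see [Ch] and the recent paper [FT]. Both [BMSS] and [Go] also prove sharper statements, valid for every speed below the drift, which we do not address.

### What is new

The contribution is the proof, and specifically the norm (4) together with its contraction in Lemma 3. This lemma, a three-case pointwise inequality followed by Cauchy–Schwarz, replaces the whole pivotal construction. Section 2 is the complete proof of Theorem 1, including the construction of the Schottky set. Section 3 is needed only for the subgroup wording.

The other ideas are known. Schottky sets, and the device of splitting a Schottky measure off a power of $\mu$, come from [BMSS, Go]. Lemma 5 is the usual ping-pong estimate. The model for Lemma 3 is the classical bound $2/\sqrt m$ for the norm of the average of $m$ free generators on $\ell^2$ of a free group, in the spirit of Kesten [Ke] and of Powers' averaging argument [Po].

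Such $\ell^2$ bounds give (2) when balls contain at most exponentially many group elements, and related methods work in proper spaces [AS]. As [Go] points out, this argument breaks down in non-proper spaces. Our norm avoids the difficulty by counting centres of balls instead of the points inside them.

### Background used

We use only the following textbook facts about hyperbolic spaces [DSU, Chapters 3 and 6].

- **(B1)** If $x_N\to\xi\in\partial X$, then $gx_N\to g\xi$ for every isometry $g$. If also $y_N\to\eta\in\partial X$ and $\eta\ne\xi$, then $(x_N|y_N)$ is bounded.
- **(B2)** A loxodromic $g$ fixes exactly two points $g^\pm$ of $\partial X$, and $g^{\pm N}x\to g^\pm$ for every $x\in X$. Its nonzero powers are loxodromic with the same two fixed points.

## 2. Proof of Theorem 1

Call $s_1,\dots,s_9\in G$ a *repelling family* if there are maps $i,j:X\to\{1,\dots,9\}$ such that
$$d(x,s_ky)\ge d(x,y)+3\qquad\text{whenever } k\notin\{i(x),j(y)\}. \tag{3}$$
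We first show that such a family forces (2) in any metric space. Hyperbolicity is used only to construct the family.

### 2.1. A norm that contracts

For a finite set $A\subset X$ put $f_A(y)=e^{-d(A,y)}$, with $f_\varnothing=0$. For a countably supported probability measure $\nu$ on $X$, define
$$\|\nu\|=\sup_{A}\ \frac{1}{\sqrt{\#A}}\int f_A\,d\nu, \tag{4}$$
where $A$ ranges over the nonempty finite subsets of $X$. This is a convex function of $\nu$, and $\|\nu\|\le1$.

For a probability measure $\tau$ on $G$, let $\tau*\nu$ be the law of $gy$, where $g\sim\tau$ and $y\sim\nu$ are independent. Since $f_A(gy)=f_{g^{-1}A}(y)$ and $\#(g^{-1}A)=\#A$, we have
$$\|\tau*\nu\|\le\|\nu\|\qquad\text{for every }\tau. \tag{5}$$
Thus no step can increase the norm, however long it is. This is why no moment condition appears.

**Lemma 3.** *Let $s_1,\dots,s_9$ be a repelling family, and let $\sigma$ be the law of $s_k$ for a uniformly random index $k$. Then $\|\sigma*\nu\|\le\frac34\|\nu\|$ for every $\nu$.*

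*Proof.* Fix a nonempty finite set $A$, and put
$$A_k=\{x\in A: i(x)=k\},\qquad B=\bigcup_{k=1}^9 s_k^{-1}A .$$
For all $y$ and $k$,
$$f_A(s_ky)\ \le\ f_{s_k^{-1}A_k}(y)+\mathbf 1_{\{k=j(y)\}}\,f_B(y)+e^{-3}f_A(y). \tag{6}$$
Indeed, let $x$ be a point of $A$ nearest to $s_ky$.

- If $k=i(x)$, then $x\in A_k$, so the first term bounds the left side.
- If $k=j(y)$, then the second term does, since $s_k^{-1}x\in B$.
- Otherwise the third term does, by (3).

Sum (6) over $k$ and integrate against $\nu$. The indicators sum to $1$, so
$$9\int f_A\,d(\sigma*\nu)\le\Big(\sum_{k=1}^9\sqrt{\#A_k}+\sqrt{\#B}+9e^{-3}\sqrt{\#A}\Big)\|\nu\|.$$
The sets $A_k$ partition $A$, so $\sum_k\sqrt{\#A_k}\le3\sqrt{\#A}$ by Cauchy–Schwarz. Also $\sqrt{\#B}\le3\sqrt{\#A}$. Hence
$$\|\sigma*\nu\|\le\big(\tfrac13+\tfrac13+e^{-3}\big)\|\nu\|\le\tfrac34\|\nu\|.\qquad\square$$

**Corollary 4.** *Suppose that a repelling family satisfies $\mu^M(s_k)\ge\alpha$ for all $k$, where $M\ge1$ and $0<\alpha<1$. Then*
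$$\mathbb E\,e^{-|w_n|}\le(1-\alpha/4)^{\lfloor n/M\rfloor}\qquad\text{for all }n, \tag{7}$$
*and (2) holds with $C=8M/\alpha$.*

*Proof.* Since $\mu^M\ge\alpha\sigma$, we can write $\mu^M=\alpha\sigma+(1-\alpha)\tau$ with $\tau$ a probability measure. By convexity, Lemma 3 and (5),
$$\|\mu^M*\nu\|\le(1-\alpha/4)\|\nu\|\qquad\text{for every }\nu.$$
The law $\nu_n$ of $w_no$ satisfies $\nu_{n+M}=\mu^M*\nu_n$ and $\|\nu_n\|\le1$. Therefore $\|\nu_n\|\le(1-\alpha/4)^{\lfloor n/M\rfloor}$. Taking $A=\{o\}$ in (4) gives (7).

With $C=8M/\alpha$, the right side of (7) is at most $\frac43e^{-2n/C}$. By Markov's inequality,
$$\mathbb P(|w_n|\le n/C)\le e^{n/C}\,\mathbb E\,e^{-|w_n|}\le\tfrac43e^{-n/C}\le Ce^{-n/C}.\qquad\square$$

### 2.2. Constructing a repelling family

From now on $X$ is $\delta$-hyperbolic. Expanding the Gromov products shows that, for every isometry $s$ and every point $y$,
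$$(so\,|\,sy)+(s^{-1}o\,|\,y)=|s|. \tag{8}$$

**Lemma 5.** *Let $K\ge0$. Suppose that $s_1,\dots,s_9$ satisfy, for all $k\neq l$,*
$$(s_ko\,|\,s_lo)\le K,\qquad (s_k^{-1}o\,|\,s_l^{-1}o)\le K,\qquad |s_k|\ge4K+6\delta+3 .$$
*Then they form a repelling family.*

*Proof.* By (1), for each $x$ at most one index $k$ has $(x|s_ko)>K+\delta$. Call it $i(x)$, and put $i(x)=1$ if there is none. Define $j(y)$ in the same way using $(y|s_k^{-1}o)$.

Let $s=s_k$ with $k\notin\{i(x),j(y)\}$. By (8), $(so|sy)\ge|s|-K-\delta>K+2\delta$. On the other hand, by (1),
$$\min\{(x|sy),(sy|so)\}\le(x|so)+\delta\le K+2\delta .$$
Hence $(x|sy)\le K+2\delta$, and
$$
\begin{aligned}
d(x,sy)&=|x|+|y|+|s|-2(s^{-1}o|y)-2(x|sy)\\
&\ge d(x,y)+|s|-4K-6\delta\ \ge\ d(x,y)+3.\qquad\square
\end{aligned}
$$

*Proof of Theorem 1.* Choose independent loxodromics $a\in\operatorname{supp}\mu^p$ and $b\in\operatorname{supp}\mu^q$. For $N\ge1$, put
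$$s_k=b^k\,a^N\,b^{9-k},\qquad k=1,\dots,9 .$$
All nine elements lie in $\operatorname{supp}\mu^{M}$, where $M=pN+9q$. As $N\to\infty$,
$$|s_k|\to\infty,\qquad s_ko\to b^ka^+,\qquad s_k^{-1}o\to b^{k-9}a^- .$$
No nonzero power of $b$ fixes $a^+$ or $a^-$. So the nine points $b^ka^+$ are distinct, as are the nine points $b^{k-9}a^-$. By (B1), the Gromov products in Lemma 5 are bounded by a constant $K$ independent of $N$. For large $N$ the family is therefore repelling, and Corollary 4 gives (2). $\square$

## 3. Subgroup versus semigroup

This section is not used for Theorem 1. Let $\Gamma$ be the subgroup generated by $\operatorname{supp}\mu$, and assume that it contains independent loxodromics $a$ and $b$.

**Lemma 6.** *Let $T$ be a semigroup that generates $\Gamma$ as a group, and let $x_N\in X$ satisfy $|x_N|\to\infty$. Then there are $u_1,\dots,u_9\in T$ and a subsequence along which $(u_kx_N|u_lx_N)$ is bounded for all $k\ne l$.*

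*Proof.* As $\Gamma$ is countable, we may pass to a subsequence along which $(ux_N|vx_N)$ converges in $[0,\infty]$ for all $u,v\in\Gamma$. Write $u\sim v$ if the limit is infinite. This is an equivalence relation, by (1) and because $|x_N|\to\infty$. It is invariant under left multiplication, because $(gx|gy)$ and $(x|y)$ differ by at most $|g|$. So $\Gamma$ acts transitively on the classes. It suffices to show that $T$ meets infinitely many classes.

Suppose that it meets only finitely many. Each element of $T$ maps this finite set of classes injectively into itself, and so permutes it. The set is then $\Gamma$-invariant, so it contains every class. Since there are only finitely many classes, $a^p\sim1\sim b^p$ for infinitely many $p\ge1$.

Let $g\sim1$. By (8), for each $N$ either $(g^{-1}o|x_N)\ge|g|/2$ or $(go|gx_N)\ge|g|/2$. Since $(gx_N|x_N)\to\infty$, inequality (1) gives
$$\max_{\pm}\,(g^{\pm1}o\,|\,x_N)\ge|g|/2-\delta\qquad\text{for all large }N.$$
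Apply this to $a^p$ and $b^p$ with the same $N$, and use (1) again:
$$\max_{\epsilon,\epsilon'\in\{\pm1\}}(a^{\epsilon p}o\,|\,b^{\epsilon'p}o)\ge\tfrac12\min\{|a^p|,|b^p|\}-2\delta .$$
The right side tends to infinity with $p$. The left side is bounded, by independence, (B1) and (B2). This is a contradiction. $\square$

*Proof of Theorem 2.* Let $T$ be the semigroup generated by $\operatorname{supp}\mu$. If $To$ is bounded, then $|w_n|$ is bounded and (2) fails.

Otherwise choose $h_N\in T$ with $|h_N|\to\infty$. Apply Lemma 6 to $T$ and the points $h_No$, and then to $T^{-1}$ and the points $h_N^{-1}o$. We obtain $u_k,v_k\in T$ such that, along a subsequence,
$$(u_kh_No\,|\,u_lh_No)\qquad\text{and}\qquad(v_k^{-1}h_N^{-1}o\,|\,v_l^{-1}h_N^{-1}o)$$
are bounded for all $k\ne l$. Put $s_k=u_kh_Nv_k\in T$. Then $|s_k|\to\infty$, and
$$d(s_ko,\,u_kh_No)=|v_k|,\qquad d(s_k^{-1}o,\,v_k^{-1}h_N^{-1}o)=|u_k|.$$
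The Gromov product is $1$-Lipschitz in each variable. So, by Lemma 5, the family is repelling for some large $N$.

The $s_k$ need not lie in the support of a single power of $\mu$. We therefore use the lazy measure $\lambda$, the average of $\mu$ and the point mass at the identity. All the $s_k$ lie in $\operatorname{supp}\lambda^M$ for some $M$, so (7) applies to $\lambda$ with some $\alpha\in(0,1)$. The binomial expansion gives
$$\lambda^{2n}\ge4^{-n}\binom{2n}{n}\mu^n\ge\frac{\mu^n}{2n+1}.$$
Hence $\mathbb E\,e^{-|w_n|}\le(2n+1)(1-\alpha/4)^{\lfloor2n/M\rfloor}$. This decays exponentially, and Markov's inequality gives (2). $\square$

**Example 7 (the bounded case occurs).** Let $G$ be the free group on two letters $r,t$. Let $X$ be its Cayley graph with respect to the set of all nonempty positive words, with edges of length one and $o=1$. This space is separable and geodesic. Let $\mu$ be uniform on $\{r,t\}$. Then $\mu$ has finite support generating $G$ as a group, but $|w_n|=1$ for all $n\ge1$. It remains to check that $X$ is hyperbolic and that $G$ contains independent loxodromics.

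The length $|g|$ equals the number of maximal blocks of letters of the same sign in the reduced word for $g$. Indeed, each block is traversed by one edge, while the number of blocks is subadditive and equals one on the generators and their inverses. Consequently, for a concatenation $uv$ without cancellation,
$$|u|+|v|-1\le|uv|\le|u|+|v|.$$

Let $c=g\wedge h$ be the longest common prefix of $g$ and $h$, and write $g=cu$ and $h=cv$. Applying the last display to $cu$, $cv$ and $u^{-1}v$ shows that $(g|h)$ differs from $|g\wedge h|$ by at most $1$. The shorter of $g\wedge f$ and $f\wedge h$ is a prefix of $g\wedge h$, so
$$|g\wedge h|\ge\min\{|g\wedge f|,|f\wedge h|\}.$$
Thus (1) holds for vertices with $\delta=2$, at every base vertex by homogeneity. Every point is within $1/2$ of a vertex, so $X$ is hyperbolic.

Finally, $a=rt^{-1}$ and $b=r^{-1}t$ satisfy $|a^n|=|b^n|=2|n|$, so they are loxodromic. For $n\ge1$, the words $a^n,a^{-n},b^n,b^{-n}$ begin with four different letters. Their pairwise Gromov products are therefore at most $1$, and $a,b$ are independent.
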